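\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\ph}{\varphi}

\title{A short proof of the uniqueness of maximal Markovian coupling
under a reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a diffusion process is symmetric under a reflection which exchanges
two starting points, the mirror coupling is maximal.
Kuwada gave a condition under which no other Markovian coupling is maximal.
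We prove his theorem in its full generality from two pointwise
inequalities, by taking the expectation of one and a conditional
expectation of the other.
The proof needs neither a mass transportation problem nor transition
densities, and it works under a weaker form of maximality.
\end{abstract}

\noindent\textbf{Key words:}
Diffusion process, maximal coupling, Markovian coupling, mirror coupling

\section{Introduction}\label{sec:intro}

A coupling of two probability measures $\mu_1$ and $\mu_2$ is a probability
measure on the product space whose marginals are $\mu_1$ and $\mu_2$.
We write $\sC(\mu_1,\mu_2)$ for the set of all of them.
If $\mu_1$ and $\mu_2$ are the laws of a diffusion process $Z$ from two
starting points, a coupling describes two particles $Z_1$ and $Z_2$, and one
usually wants them to coalesce quickly.
The probability that they have not coalesced by time $t$ is at least the
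total variation distance between the laws of $Z_1(t)$ and $Z_2(t)$.
A coupling which attains this bound is called maximal.
It is called Markovian if each particle still moves as $Z$ when the past
of both is known.

Hsu and Sturm \cite{HS} showed that the mirror coupling is the only maximal
Markovian coupling of Euclidean Brownian motions, and they related this fact
to mass transportation.
Kuwada \cite{K07} extended the result to diffusions on a topological space
with a reflection, under a condition on the transition probabilities at
small times (Theorem~\ref{th:main} below).
His proof shows that the law of $(Z_1(t),Z_2(t))$ solves a family of
transportation problems whose costs are total variation distances.
He then identifies the solution, first on the diagonal, by disintegrating it
and constructing a competitor, and next off the diagonal.
B\"ottcher \cite{B} carried the transportation method over to subordinated
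Brownian motions.

The closest work to ours is that of Kuwada \cite{K09} and of Banerjee and
Kendall \cite{BK} on the converse question, whether a maximal Markovian
coupling forces a reflection to exist.
For processes with transition densities, \cite[Lemmas 2 and 3]{BK} state that
the uncoupled particles are distributed as the positive and negative parts of
the difference of the densities, and that a maximal Markovian coupling
remains maximal after conditioning on its position.
Similar statements are credited there to \cite{K09}.
These facts are then combined with short time asymptotics to locate the
particles.

We share the starting point of that argument, namely the classical fact that
the two components of a maximal coupling either coincide or lie on opposite
sides of a Hahn decomposition (cf.\ \cite{L}).
Our observation is that, in the presence of a mirror, this fact can be
conditioned directly.
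It says that whenever $Z_2$ is found on the side where $Z_1$ started,
$Z_1$ is at the same point.
This is an inequality between indicator functions, and its conditional
expectation is exactly the inequality in Kuwada's condition.
We therefore need no transportation problem, no densities and no maximality
of conditioned couplings.
Nor do we have to transfer the symmetry to other starting points, or to
analyze the coupling time of the unknown coupling.

The paper is arranged as follows.
Section~\ref{sec:max} sets up the framework, proves that the mirror coupling
is maximal and states the theorem.
Section~\ref{sec:main} proves the theorem.
These two sections use no result from the papers above.
In section~\ref{sec:example} we recover the main application in \cite{K07},
the uniqueness for the Brownian motion on a Riemannian manifold.

\section{Couplings of diffusions and the mirror coupling}\label{sec:max}

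Let $X$ be a second countable Hausdorff space and
$(\{Z(t)\}_{t\ge0},\{\P_x\}_{x\in X})$ a diffusion process on $X$, that is,
a conservative strong Markov process with continuous paths.
We write $Z^*=(Z_1,Z_2)$ for the pair of paths under a coupling, and set
\begin{align*}
T&:=\inf\{t>0\;;\;Z_1(s)=Z_2(s)\text{ for all }s\ge t\},\\
\ph_t(x,y)&:=\tfrac12
\bigl\|\P_x\circ Z(t)^{-1}-\P_y\circ Z(t)^{-1}\bigr\|_{\mathrm{var}}.
\end{align*}
Every $\P\in\sC(\P_x,\P_y)$ satisfies the coupling inequality
\begin{equation}\label{eq:cineq}
\ph_t(x,y)\le\P[Z_1(t)\ne Z_2(t)]\le\P[T>t],
\end{equation}
since $1_A(Z_1(t))-1_A(Z_2(t))\le 1_{\{Z_1(t)\ne Z_2(t)\}}\le 1_{\{T>t\}}$
for each $A\in\sB(X)$.

\begin{defn}
A coupling $\P\in\sC(\P_x,\P_y)$ is \emph{maximal at $t$} if
$\P[T>t]=\ph_t(x,y)$. It is \emph{maximal} if this holds for all $t>0$.
\end{defn}

From now on we fix $x_1,x_2\in X$ and assume the reflection structure of
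\cite{K07}.
\begin{description}
\item[(A1)] $\P_{x_1}\circ R^{-1}=\P_{x_2}$ for a continuous involution
$R:X\to X$, acting on paths pointwise.
\item[(A2)] The complement of $H:=\{x\in X\;;\;Rx=x\}$ is the disjoint union
of open sets $X_1$ and $X_2$, and $R(X_1)=X_2$.
\end{description}
In particular $x_2=Rx_1$.
Leaving aside the trivial case $x_1=x_2$, we label the two sides so that
$x_1\in X_1$ and $x_2\in X_2$.
We abbreviate $\sC(\P_{x_1},\P_{x_2})$ to $\sC$ and $\ph_t(x_1,x_2)$ to
$\ph_t$.

For a path $w$, let $\tau(w)$ be its first hitting time of $H$, and put
\[
\bar w(t):=
\begin{cases}
Rw(t)&\text{if }t<\tau(w),\\
w(t)&\text{if }t\ge\tau(w).
\end{cases}
\]
The \emph{mirror coupling} $\P_M$ is the law of $(Z,\bar Z)$ under
$\P_{x_1}$.
It belongs to $\sC$: by (A1), $\bar Z$ moves according to $\P_{x_2}$ up to
time $\tau$, and by the strong Markov property it continues as the diffusion
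from $Z(\tau)=\bar Z(\tau)$.
Under any coupling, $\tau$ will mean $\tau(Z_1)$.

\begin{prop}[\cite{K07}]\label{prop:MM}
The mirror coupling is maximal.
\end{prop}

We obtain this from a lemma which also locates the particles of any other
maximal coupling. Set
\[
G:=\{(x,x)\;;\;x\in X\}\cup(X_1\times X_2).
\]

\begin{lem}\label{lem:G}
For each $t>0$ we have $\ph_t=\P_{x_1}[\tau>t]$.
Moreover, if $\P\in\sC$ satisfies
\begin{equation}\label{eq:weak}
\P[Z_1(t)\ne Z_2(t)]=\ph_t,
\end{equation}
then $Z^*(t)\in G$ $\P$-almost surely.
\end{lem}

\begin{proof}
Let $f:=1_{X_1}-1_{X_2}$. Then
\begin{equation}\label{eq:point}
\tfrac12\bigl(f(x)-f(y)\bigr)\le 1_{\{x\ne y\}},
\quad\text{with equality if and only if }(x,y)\in G.
\end{equation}
The expectation $c$ of the left hand side at $(x,y)=Z^*(t)$ is the same for
all couplings in $\sC$, and $c\le\ph_t$ because $|f|\le1$.
Under $\P_M$, the pair $Z^*(t)$ lies in $X_1\times X_2$ if $\tau>t$ and on
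the diagonal otherwise. Hence
\[
c=\P_{x_1}[\tau>t]=\P_M[Z_1(t)\ne Z_2(t)]\ge\ph_t,
\]
and so $c=\ph_t=\P_{x_1}[\tau>t]$.
If $\P$ satisfies \eqref{eq:weak}, the two sides of \eqref{eq:point} at
$Z^*(t)$ have the same expectation, so they agree almost surely.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:MM}]
Under $\P_M$ we have $T=\tau$. Thus $\P_M[T>t]=\ph_t$ by Lemma~\ref{lem:G}.
\end{proof}

\begin{defn}
Let $\sF^*_t:=\sigma(Z^*(u)\;;\;u\le t)$.
A coupling $\P\in\sC$ is \emph{Markovian} if, for all $t>0$ and $i=1,2$, the
conditional law of $Z_i(t+\cdot)$ given $\sF^*_t$ is $\P_{Z_i(t)}$.
The set of Markovian couplings is denoted by $\sC_0$.
\end{defn}

The mirror coupling is Markovian.
Indeed, $Z_2=\bar Z_1$ and $Z_1=\bar Z_2$ under $\P_M$, so either coordinate
alone generates $\sF^*_t$, and the Markov property of that coordinate applies.

The remaining hypothesis of the theorem is \cite[Definition 2.5]{K07}.

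\begin{defn}\label{def:hat}
We say that $H$ \emph{splits} $(x,y)\in X\times X$ if there is a sequence
$s_n\downarrow0$ of positive numbers such that, for all $n$ and all Borel
sets $A\subset X_1\cup H$ and $A'\subset X_2\cup H$,
\begin{equation}\label{eq:split}
\begin{split}
\P_x[Z(s_n)\in A]&\ge\P_y[Z(s_n)\in A],\\
\P_x[Z(s_n)\in A']&\le\P_y[Z(s_n)\in A'].
\end{split}
\end{equation}
Let $\hat\sC$ consist of those $\P\in\sC$ which admit, for each $t>0$, a
Borel set $\Xi^{(t)}\subset X_1\times X_2$ with two properties:
$\P[Z^*(t)\in(X_1\times X_2)\setminus\Xi^{(t)}]=0$, and $x=Ry$ for every
$(x,y)\in\Xi^{(t)}$ which is split by $H$.
\end{defn}

\begin{thm}\label{th:main}
Assume (A1) and (A2). Let $\P\in\hat\sC\cap\sC_0$ and $t_0\in(0,\infty)$.
Suppose that $\P$ is maximal at each $t\in(0,t_0)$, or only that
\eqref{eq:weak} holds for each such $t$.
Then the process $Z^*(\cdot\wedge t_0)$ has the same law under $\P$ as under
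$\P_M$.
Consequently, a maximal coupling in $\hat\sC\cap\sC_0$ equals $\P_M$.
If $\sC_0\subset\hat\sC$, then $\P_M$ is the one and only maximal Markovian
coupling.
\end{thm}

\begin{remark}
(i) For $\P$ maximal at each $t\in(0,t_0)$, this is \cite[Theorem 2.6]{K07}.
Maximality at $t$ implies \eqref{eq:weak} by \eqref{eq:cineq}.
Condition \eqref{eq:weak} concerns the law of $Z^*(t)$ alone, and does not
ask the particles to stay together after meeting.
(ii) The assumption $\P\in\hat\sC$ cannot be dropped.
Counterexamples on a figure eight and on a tree are given in
\cite[section 4]{K07}.
\end{remark}

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

The Markovian property enters only through the following lemma.

\begin{lem}\label{lem:split}
Let $\P\in\sC_0$ satisfy \eqref{eq:weak} at all times in $(0,t_0)$, and let
$t\in(0,t_0)$. Then $H$ splits $Z^*(t)$ $\P$-almost surely.
\end{lem}

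\begin{proof}
Put $s_n:=(t_0-t)/(n+1)$ for $n\ge1$.
For $B\in\sB(X)$, let $A:=B\setminus X_2$ and $A':=B\setminus X_1$.
If $(x,y)\in G$ and either $y\in A$ or $x\in A'$, then $x=y$. Hence
\begin{equation}\label{eq:ind}
1_A(x)\ge1_A(y)\quad\text{and}\quad 1_{A'}(x)\le1_{A'}(y)
\qquad\text{for }(x,y)\in G.
\end{equation}
By Lemma~\ref{lem:G}, \eqref{eq:ind} holds almost surely at
$(x,y)=Z^*(t+s_n)$.
Take the conditional expectation given $\sF^*_t$.
Since $\P\in\sC_0$, the result is \eqref{eq:split} at $(x,y)=Z^*(t)$.
Outside a single null set, this holds for all $n$ and all $B$ in a countable
algebra generating $\sB(X)$.
The monotone class theorem extends it to all $B\in\sB(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $t\in(0,t_0)$.
By Lemma~\ref{lem:G}, $Z^*(t)$ is almost surely on the diagonal or in
$X_1\times X_2$.
In the second case it is almost surely a point of $\Xi^{(t)}$ which is split
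by $H$, by $\P\in\hat\sC$ and Lemma~\ref{lem:split}.
Therefore
\[
Z_2(t)=Z_1(t)\quad\text{or}\quad Z_2(t)=RZ_1(t)\qquad\P\text{-a.s.}
\]
Each alternative defines a closed set of times.
Almost surely these two sets cover the rationals in $(0,t_0)$, and hence all
of $[0,t_0]$.
They are disjoint on the interval $[0,\tau\wedge t_0)$, where $Z_1\notin H$,
and the second one contains $0$.
By connectedness,
\begin{equation}\label{eq:before}
Z_2(t)=RZ_1(t)\ne Z_1(t)\quad\text{for all }t<\tau\wedge t_0,
\qquad\P\text{-a.s.}
\end{equation}

Now fix $t\in(0,t_0)$ again.
By \eqref{eq:before}, $\{\tau>t\}\subset\{Z_1(t)\ne Z_2(t)\}$ almost surely.
Both events have probability $\ph_t$, by Lemma~\ref{lem:G} and
\eqref{eq:weak}.
Thus $Z_2(t)=Z_1(t)$ almost surely on $\{\tau\le t\}$.
Together with \eqref{eq:before}, this says that $Z_2(t)=\bar Z_1(t)$ almost
surely.
By continuity, $Z_2=\bar Z_1$ on $[0,t_0]$ almost surely.
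As $Z_1$ has the law $\P_{x_1}$, the first assertion follows.

If $\P$ is maximal, then $t_0$ is arbitrary and $\P=\P_M$.
The last assertion follows because $\P_M$ is itself maximal and Markovian.
\end{proof}

\section{An example}\label{sec:example}

We illustrate the theorem by the Riemannian case treated in
\cite[section 4]{K07}.
Let $X$ be a connected complete Riemannian manifold with distance $d$, and
let $Z$ be its Brownian motion, assumed conservative.
Then $Z$ has a positive continuous transition density $p_s(x,z)$, which
satisfies Varadhan's formula (see \cite{N})
\begin{equation}\label{eq:Varadhan}
-\lim_{s\downarrow0}2s\log p_s(x,z)=d(x,z)^2\qquad\text{for all }x,z\in X.
\end{equation}
The use of \eqref{eq:Varadhan} and of geodesics below follows \cite{K07}.
One step there is to prove that $R$ is an isometry.
We avoid it by applying Lemma~\ref{lem:split} to $\P_M$.

\begin{cor}[\cite{K07}]
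If (A1) and (A2) hold, then $\P_M$ is the only maximal Markovian coupling of
the Brownian motions from $x_1$ and $x_2$.
\end{cor}

\begin{proof}
By Theorem~\ref{th:main}, it is enough to show that every maximal $\P\in\sC$
belongs to $\hat\sC$.
Let $S:=\partial X_1$.
Then $S\subset H$, so $S=R(S)=\partial X_2$, and every path from $X_2$ to
$X_1$ meets $S$.
If $H$ splits $(x,y)$, then $p_{s_n}(x,\cdot)-p_{s_n}(y,\cdot)$ is
nonnegative on $X_1$ and nonpositive on $X_2$, so it vanishes on $S$.
By \eqref{eq:Varadhan},
\begin{equation}\label{eq:equi}
d(x,\cdot)=d(y,\cdot)\quad\text{on }S.
\end{equation}
Define
\[
Y:=\{y\in X_2\;;\;d(Ry,\cdot)=d(y,\cdot)\text{ on }S\},
\qquad \Xi^{(t)}:=X_1\times Y.
\]
The set $Y$ is closed in $X_2$.
We check the two properties in Definition~\ref{def:hat}.

Let $B:=X_2\setminus Y$. Since $Z^*(t)\in G$ almost surely,
\[
\P[Z^*(t)\in X_1\times B]=\P_{x_2}[Z(t)\in B]-\P_{x_1}[Z(t)\in B].
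\]
This number is the same for all maximal couplings, so we may compute it under
$\P_M$.
There $Z^*(t)=(RZ_2(t),Z_2(t))$ whenever $Z^*(t)\in X_1\times X_2$, and this
pair is almost surely split by $H$ by Lemma~\ref{lem:split}.
By \eqref{eq:equi} the number is $0$, which is the first property.

Next suppose that $H$ splits $(x,y)\in X_1\times Y$, and put $x':=Ry\in X_1$.
Then $d(x,\cdot)=d(x',\cdot)$ on $S$.
Take minimal geodesics $\gamma$ from $y$ to $x$ and $\gamma'$ from $y$ to
$x'$, and let them meet $S$ at $m$ and $m'$ respectively. We have
\[
d(y,x)\le d(y,m')+d(m',x)=d(y,x')\le d(y,m)+d(m,x')=d(y,x),
\]
so equality holds throughout.
Hence $\gamma$ from $y$ to $m$, followed by a minimal geodesic from $m$ to
$x'$, is a minimal geodesic of the same length as $\gamma$.
It shares with $\gamma$ an initial segment of positive length, so it
coincides with $\gamma$. Thus $x=x'=Ry$.
\end{proof}

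\begin{thebibliography}{9}

\bibitem{BK}
S.~Banerjee and W.~S.~Kendall,
\emph{Rigidity for Markovian maximal couplings of elliptic diffusions},
Probab. Theory Related Fields \textbf{168} (2017), 55--112; arXiv:1412.2647.

\bibitem{B}
B.~B\"ottcher,
\emph{Markovian maximal coupling of Markov processes},
arXiv:1710.09654.

\bibitem{HS}
E.~P.~Hsu and K.-Th.~Sturm,
\emph{Maximal coupling of Euclidean Brownian motions},
Commun. Math. Stat. \textbf{1} (2013), 93--104.

\bibitem{K07}
K.~Kuwada,
\emph{On uniqueness of maximal coupling for diffusion processes with a
reflection},
J. Theoret. Probab. \textbf{20} (2007), 935--957; arXiv:math/0701372.
Statements are numbered as in the arXiv version.

\bibitem{K09}
K.~Kuwada,
\emph{Characterization of maximal Markovian couplings for diffusion
processes},
Electron. J. Probab. \textbf{14} (2009), 633--662.

\bibitem{L}
T.~Lindvall,
\emph{Lectures on the coupling method},
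Wiley, New York, 1992.

\bibitem{N}
J.~R.~Norris,
\emph{Heat kernel asymptotics and the distance function in Lipschitz
Riemannian manifolds},
Acta Math. \textbf{179} (1997), 79--103.

\end{thebibliography}

\end{document}
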